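# A short proof of Hadwiger's theorem for definable functions, with the statement corrected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov, Ghrist and Wright stated that every rigid-motion-invariant, lower-continuous valuation on definable functions is a sum of lower Hadwiger integrals with monotone coefficient functions. As printed, this is false. Under the same hypotheses we prove the correct representation, which gives the printed formula in every case where that formula is true. The proof is a single passage to the limit from two facts about sets, both proved here. We also determine exactly which coefficient functions occur.

## 1. The theorem

### Definitions

Let $n\ge1$. *Definable* means globally subanalytic, the setting in which the flat metric is defined in [BGW, §2.3]. The proofs use only o-minimality and the facts in Section 2. They therefore apply unchanged to any o-minimal expansion of the real field in which those facts are available (see [SV, §10]).

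Let $\mathrm{Def}$ be the set of bounded definable functions on $\mathbb R^n$ with bounded support. A *valuation* is a map $v:\mathrm{Def}\to\mathbb R$ with $v(0)=0$ and
$$v(f)+v(g)=v(f\vee g)+v(f\wedge g).$$
*Invariant* means invariant under rigid motions. The intrinsic volumes $\mu_0,\dots,\mu_n$ extend linearly from sets to finite-valued functions in $\mathrm{Def}$.

For integer-valued $f\in\mathrm{Def}$, let $T(f)$ be the part of its conormal cycle lying in $\{(x,\xi):|\xi|\le1\}$. Its flat norm is
$$\|f\|=\inf\{\mathbf M(R)+\mathbf M(S): T(f)=R+\partial S,\ R,S\text{ rectifiable}\}.$$
For a set $A$ we write $T(A)$ and $\|A\|$ in place of $T(1_A)$ and $\|1_A\|$.

The *layers* of $h\in\mathrm{Def}$ are the functions
$$h_s=1_{\{h\ge s\}}\quad(s>0),\qquad h_s=1_{\{h\ge s\}}-1\quad(s\le0).$$
The lower flat metric of [BGW] is
$$d(f,g)=\int_{\mathbb R}\|f_s-g_s\|\,ds,$$
and their upper flat metric is $d(-f,-g)$. *Lower-* and *upper-continuous* refer to these metrics. Put $h^{(m)}=\lfloor mh\rfloor/m$. The Hadwiger integrals are
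$$\int h\,\lfloor d\mu_k\rfloor=\lim_{m\to\infty}\mu_k(h^{(m)}),\qquad \int h\,\lceil d\mu_k\rceil=-\int(-h)\,\lfloor d\mu_k\rfloor .$$

### The printed statement is false

The main theorem of [BGW] (Theorems 2 and 14) says that every invariant lower-continuous valuation has the form
$$v(h)=\sum_{k=0}^n\int c_k\circ h\,\lfloor d\mu_k\rfloor,\qquad c_k\text{ continuous and monotone},\quad c_k(0)=0. \tag{1}$$

For bounded intervals $J_i$ we have
$$\sum_j\mu_j(J_1\times\dots\times J_n)z^j=\prod_i\bigl(\chi(J_i)+|J_i|z\bigr), \tag{2}$$
where $\chi=1,0,-1$ for closed, half-open and open intervals respectively. So the cubes $Q_k=[0,1)^k\subset\mathbb R^k\subset\mathbb R^n$ satisfy $\mu_j(Q_k)=\delta_{jk}$, and (1) forces
$$c_k(t)=v(t1_{Q_k}). \tag{3}$$

The following two invariant valuations violate (1). Both are lower-continuous, by part (b) of the theorem below.

* For $v(h)=\int|h|\,dx$, formula (3) gives $c_n(t)=|t|$, which is not monotone.
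* For $v(h)=-\int h\,\lfloor d\mu_0\rfloor$, formulas (1) and (3) would give $v(h)=\int(-h)\lfloor d\mu_0\rfloor$. Take $h=x_11_{Q_1}$. The nonzero steps of $h^{(m)}$ are half-open, so $v(h)=0$. Those of $(-h)^{(m)}$ are half-open except the last, which is open and has value $-1$. Hence $\int(-h)\lfloor d\mu_0\rfloor=1$.

The second example shows that deleting the word "monotone" does not repair (1).

### The correct statement

The repair is to round $h$ *before* applying the coefficient. For continuous $c$ with $c(0)=0$, put
$$I_k(c,h)=\lim_{m\to\infty}\mu_k(c\circ h^{(m)}).$$
Define $\bar I_k(c,h)$ in the same way with $\lceil mh\rceil/m$. Thus $\bar I_k(c,h)=I_k(\check c,-h)$, where $\check c(t)=c(-t)$. We show in Section 3 that the limit exists and is a Riemann–Stieltjes integral:
$$I_k(c,h)=\int_{\mathbb R}\mu_k(h_s)\,dc(s). \tag{4}$$
By uniform convergence, $I_n(c,h)=\bar I_n(c,h)=\int c\circ h\,dx$.

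**Theorem.**

**(a)** *Every invariant lower-continuous valuation has a unique representation*
$$v(h)=\sum_{k=0}^nI_k(c_k,h)$$
*with $c_k$ continuous and $c_k(0)=0$. The coefficients are given by (3).*

**(b)** *Every such sum is an invariant valuation. It is lower-continuous if and only if $c_0,\dots,c_{n-1}$ are Lipschitz and $|c_n(t)|\le C|t|$ for some constant $C$.*

**(c)** *In terms of Hadwiger integrals, every $v$ as in (a) can be written*
$$v(h)=\sum_{k<n}\left(\int a_k\circ h\,\lfloor d\mu_k\rfloor-\int b_k\circ h\,\lfloor d\mu_k\rfloor\right)+\int c_n\circ h\,dx,$$
*with $a_k,b_k$ increasing, Lipschitz and zero at $0$. It has the form (1) if and only if $c_0,\dots,c_{n-1}$ are nondecreasing and $c_n$ is monotone.*

**(d)** *The same statements hold for upper-continuous valuations, with $\bar I_k$ and $\lceil d\mu_k\rceil$. An invariant valuation that is both lower- and upper-continuous is $h\mapsto\int c_n\circ h\,dx$.*

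### Earlier work and what is new

The only earlier argument I know is that of [BGW], which grew out of Wright's thesis [W]. I know of no published correction. Bernig and Lebovici [BL] describe even its finite-valued case as "claimed".

That argument applies Hadwiger's classical theorem to $A\mapsto v(t1_A)$ and then approximates by step functions. We keep these two ideas. It goes on to use continuity of the Hadwiger integrals, a proposition on decreasing compositions, the false claim that the $c_k$ are increasing, and an interchange of two limits. The proof of (a) needs none of these four steps.

The argument of [BGW] also asserts two facts without proof: that the formula for convex sets extends to all definable sets, and that $h^{(m)}\to h$. We prove both.

* **From convex to definable sets.** The known route to such results is to approximate nonconvex sets by polyhedra while controlling their normal cycles, as in Zähle [Z] and Fu [F1]. We avoid this. A quadratic shear makes small pieces of a smooth domain convex, so only convex sets are ever approximated by polytopes.
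* **Convergence of step functions.** One application of Stokes' theorem shows that $s\mapsto h_s$ has bounded variation.

To my knowledge these two arguments, the correction, and the converse (b) are new. Level-set formulas like (4) appear for quasi-concave functions in [CL], and growth conditions like that on $c_n$ appear for $L^p$ spaces in [T].

## 2. Standard facts used

No result of [BGW] is used. As there, we start from the classical theorem.

**Hadwiger's theorem** [H]. A Hausdorff-continuous invariant valuation on convex bodies (nonempty compact convex sets) is a linear combination of $\mu_0,\dots,\mu_n$.

**O-minimal geometry** [DM].

* **(O1)** An integer-valued function in $\mathrm{Def}$ is an integer combination of indicators of compact definable sets. (Write $1_A=1_{\bar A}-1_{\bar A\setminus A}$ and induct on dimension.)
* **(O2)** For each finite $p\ge1$, a compact definable set is the zero set of a proper definable $C^p$ function $\rho\ge0$. A definable $C^1$ function has finitely many critical values. A definable function of one variable is continuous outside a finite set.
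* **(O3)** In a definable family of sets of dimension at most $j$ lying in a fixed ball, the measure $\mathcal H^j$ is uniformly bounded. This is Crofton's formula plus uniform finiteness; see [YC, Ch. 5].

**Conormal cycles** [F2], [KS, Ch. IX], [N], [RZ].

* **(C1) Linearity.** $T$ is linear, and $T(f)$ projects to the current $f\,[\mathbb R^n]$. Each $\mu_k(f)$ is the integral over $T(f)$ of a fixed form $\omega_k$, with $\omega_k$ and $d\omega_k$ bounded. Hence $\|f\|_{L^1}\le\|f\|$ and $|\mu_k(f)|\le C\|f\|$.
* **(C2) Construction.** For a compact definable $C^2$ domain $M$ with outer unit normal $\nu$, the current $T(M)$ is integration over $M$ with a collar attached:
$$\Lambda(M)=(M\times\{0\})\cup\{(x,r\nu(x)):x\in\partial M,\ 0\le r\le1\}.$$
If $\rho$ on $\mathbb R^n$ is as in (O2), with $p>2n$, then $\|1_{\{\rho\le t\}}-1_{\{\rho=0\}}\|\to0$ as $t\downarrow0$. This is how the cycle is constructed in [N, §3].
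* **(C3) Convex sets.** Let $K$ be a definable convex body, $\pi_K$ its nearest-point map, and $B$ the unit ball. Then $T(K)$ is the image of $[K+B]$ under $x\mapsto(\pi_Kx,\,x-\pi_Kx)$. By duality, the relative interior satisfies $T(\operatorname{ri}K)=(-1)^{n-\dim K}\alpha_\#T(K)$, where $\alpha(x,\xi)=(x,-\xi)$.
* **(C4) Naturality.** An orientation-preserving polynomial diffeomorphism $F$ acts on conormal cycles by its cotangent lift.

Write $A_i\to A$ if these sets lie in a fixed ball and $\|1_{A_i}-1_A\|\to0$. We record two consequences.

First, for definable convex bodies $K,L\subset RB$,
$$\|1_K-1_L\|\le C_R\,\eta,\qquad \eta=\sup_{|x|\le R+1}|\pi_Kx-\pi_Lx|. \tag{5}$$
Indeed, the maps in (C3) are $1$-Lipschitz, and the Hausdorff distance between $K$ and $L$ is at most $\eta$. So changing the domain from $K+B$ to $L+B$ costs mass $O(\eta)$. Changing the map costs flat norm $O(\eta)$, by the homotopy formula for currents. Since $\eta$ tends to $0$ with the Hausdorff distance, Hausdorff convergence implies flat convergence (compare [HS]).

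Second, for $F$ as in (C4),
$$A_i\to A\quad\Longrightarrow\quad F(A_i)\to F(A). \tag{6}$$
Conormal cycles are conic, so we may rescale the lift of $F$ to preserve $|\xi|$. The resulting map carries $T(A)$ to $T(F(A))$ and is Lipschitz on bounded sets.

## 3. Proof of (a)

Let $\phi$ be a real function on bounded definable sets. Call it *additive* if it is additive on disjoint unions, and *continuous* if $A_i\to A$ implies $\phi(A_i)\to\phi(A)$. An additive $\phi$ extends linearly to finite-valued functions. The next two propositions are proved in Sections 4 and 5.

**Proposition A.** *If $\phi$ is additive, continuous and invariant, then $\phi=\sum_k\phi(Q_k)\mu_k$.*

**Proposition B.** *For $h\in\mathrm{Def}$, the variation*
$$V(h)=\sup_{s_0<\dots<s_N}\sum_i\|h_{s_i}-h_{s_{i-1}}\|$$
*is finite.*

In particular, the integral defining $d$ exists. By (C1), the compactly supported function $s\mapsto\mu_k(h_s)$ has bounded variation, so it is Riemann–Stieltjes integrable against any continuous $c$. The telescoping identity
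$$c\circ h^{(m)}=\sum_{i\in\mathbb Z}\Bigl(c\bigl(\tfrac im\bigr)-c\bigl(\tfrac{i-1}m\bigr)\Bigr)h_{i/m}$$
shows that $\mu_k(c\circ h^{(m)})$ is a Riemann–Stieltjes sum. This proves (4).

*Proof of (a).* Define $c_k$ by (3). Then $c_k(0)=0$, and $c_k$ is continuous because $d(t1_A,t'1_A)=|t-t'|\,\|A\|$.

If $fg=0$, the pairs $(f,g)$ and $(f+g,0)$ have the same maximum and minimum. Hence
$$v(f+g)=v(f)+v(g)\qquad\text{when }fg=0. \tag{7}$$
So $A\mapsto v(t1_A)$ is additive. It is invariant, and it is continuous because $d(t1_A,t1_{A'})=|t|\,\|1_A-1_{A'}\|$. Proposition A gives $v(t1_A)=\sum_kc_k(t)\mu_k(A)$. Summing over the nonzero level sets of $h^{(m)}$ with (7), we get
$$v(h^{(m)})=\sum_k\mu_k(c_k\circ h^{(m)}).$$
The layer of $h^{(m)}$ at height $s$ is $h_{\lceil ms\rceil/m}$, so $d(h^{(m)},h)\le V(h)/m$. Letting $m\to\infty$ gives the representation. It is unique because $I_j(c,t1_{Q_k})=\delta_{jk}c(t)$. ∎

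## 4. Proof of Proposition A

### Polytopes

Hadwiger's theorem requires a valuation on all convex bodies, definable or not. We obtain one by extending $\phi$ from convex polytopes. (Knoerr's recent theorem [K] would let us skip this step, but we do not need it.)

Let polytopes $P_i$ and $P_i'$ converge to the same convex body, and put $S_i=\operatorname{conv}(P_i\cup P_i')$. By (5), $S_i\setminus P_i\to\emptyset$ and $S_i\setminus P_i'\to\emptyset$. Hence $\phi(P_i)-\phi(P_i')\to0$. So the restriction of $\phi$ to polytopes extends to a continuous invariant function on convex bodies.

To see that the extension is a valuation, let $K$, $L$ and $K\cup L$ be convex bodies. Choose finite $\varepsilon$-dense sets $X\subset K$, $Y\subset L$ and $Z\subset K\cap L$, with $Z$ meeting every segment from $X$ to $Y$. Put $P=\operatorname{conv}(X\cup Z)$ and $P'=\operatorname{conv}(Y\cup Z)$.

In a convex combination of points of $X$, $Y$ and $Z$, weight on a pair $x\in X$, $y\in Y$ can be moved to $Z$ until one of the two has none. Repeating this shows that $P\cup P'=\operatorname{conv}(X\cup Y\cup Z)$. Thus $P$, $P'$, $P\cap P'$ and $P\cup P'$ are convex polytopes within $\varepsilon$ of $K$, $L$, $K\cap L$ and $K\cup L$. The valuation identity passes to the limit.

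By Hadwiger's theorem, $\phi=\sum_k\beta_k\mu_k$ on polytopes. The lemma below, applied to $\phi-\sum_k\beta_k\mu_k$, gives this equality on all bounded definable sets. Evaluating at $Q_k$ then gives $\beta_k=\phi(Q_k)$.

### From polytopes to definable sets

**Lemma.** *An additive continuous $\phi$ that vanishes on convex polytopes is zero.*

*Proof.* Call such a $\phi$ *null*.

**Step 1. A null $\phi$ vanishes on bounded definable convex sets that are closed or relatively open.**

A polytope is the disjoint union of the relative interiors of its faces. By induction on dimension, $\phi$ vanishes on relatively open polytopes. Given a definable convex body $K$, choose polytopes $P_i$ of the same dimension converging to it in the Hausdorff metric. Then $P_i\to K$ by (5), and $\operatorname{ri}P_i\to\operatorname{ri}K$ by (C3).

**Step 2. Shears preserve nullity.**

A *shear* is a map
$$F(x',x_n)=(x',\,x_n+\lambda|x'|^2),\qquad\lambda\ge0,$$
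written in any orthonormal coordinates. We claim that $A\mapsto\phi(F^{-1}A)$ is null. It is additive, and it is continuous by (6).

Write a polytope as $P=\{x'\in\sigma,\ a(x')\le x_n\le b(x')\}$. Here $\sigma$ is a polytope, $a$ is a maximum of finitely many affine functions $a_j$, and $b$ is a minimum of finitely many affine functions. By inclusion–exclusion over the polytopes $\sigma\cap\{a=a_j\}$, we may assume that $a$ is affine. For large $R$ we then have $F^{-1}P=D_1\setminus D_2$, where
$$D_1=\{x'\in\sigma,\ -R\le x_n\le b(x')-\lambda|x'|^2\},$$
$$D_2=\{x'\in\sigma,\ -R\le x_n<a(x')-\lambda|x'|^2\}\subset D_1 .$$
The set $D_1$ is compact and convex. The set $D_2$ is the intersection of the polytope $\sigma\times[-R,R]$ with an open convex set, so it is a finite disjoint union of relatively open convex sets. Step 1 gives $\phi(F^{-1}P)=0$, proving the claim.

Applying Step 1 to this new null function shows:

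$(*)$ *If $A$ is compact and definable and some shear makes it convex, then $\phi(A)=0$.*

**Step 3. A null $\phi$ vanishes on every compact definable $C^2$ domain $M$.**

A shear maps any closed ball of radius $r$ with $2\lambda r\le1$ to a convex set. This is a case of Polyak's convexity principle [P], and it can be checked directly. For $x,y$ in the ball,
$$F^{-1}\Bigl(\frac{Fx+Fy}2\Bigr)=\frac{x+y}2+\frac\lambda4|x'-y'|^2e_n ,$$
while $(x+y)/2$ lies within $r-|x-y|^2/(8r)$ of the centre. So the image is closed and midpoint convex.

Each point of $M$ has an open neighbourhood $U$ with $M\cap U=F^{-1}(E)\cap U$ for some shear $F$ and convex set $E$. At an interior point, take $E=\mathbb R^n$. Near a boundary point, write $M$ as $\{x_n\ge g(x')\}$, and let $E$ be the epigraph of $g+\lambda|x'|^2$ over a small ball, with $\lambda$ large.

Cover $M$ by finitely many such $U$. Choose $r$ so small that $2\lambda r\le1$ for all their shears, and that every closed $r$-ball centred in $M$ lies in one of the sets $U$. Cover $M$ by finitely many of these balls $B_i$.

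Consider $A=M\cap B_{i_1}\cap\dots\cap B_{i_l}$ with $l\ge1$, and take $F$ and $E$ belonging to a set $U\supset B_{i_1}$. Then
$$F(A)=E\cap F(B_{i_1})\cap\dots\cap F(B_{i_l})$$
is convex, so $\phi(A)=0$ by $(*)$. Inclusion–exclusion gives $\phi(M)=0$.

Finally, $\phi$ vanishes on compact definable sets by (O2) and (C2), and on all bounded definable sets by (O1). ∎

## 5. Proof of Proposition B

Apply (O1) to the function $(x,s)\mapsto h_s(x)$ on $\mathbb R^{n+1}$. It then suffices to bound the variation of $s\mapsto1_{Z_s}$, where $Z_s=\{x:(x,s)\in Z\}$ and $Z$ is compact and definable.

Write $Z=\{\rho=0\}$ as in (O2), with $p>2n$. Let $\tau(s)$ be the largest number in $(0,1]$ such that $\rho(\cdot,s)$ has no critical value in $(0,\tau(s))$. The function $\tau$ is definable, hence continuous outside a finite set $\Sigma$.

Fix an interval $[a,b]$ disjoint from $\Sigma$, and take $0<t<\min_{[a,b]}\tau$. The sets $M_s=\{\rho(\cdot,s)\le t\}$, $a\le s\le b$, form a $C^2$ family of compact domains. Therefore
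$$W=\bigcup_{a\le s\le b}\Lambda(M_s)\times\{s\}$$
is a compact oriented piecewise $C^1$ manifold of dimension $n+1$. Its boundary consists of its two ends and $W'=W\cap\{|\xi|=1\}$.

Let $a\le s_0<\dots<s_N\le b$. Apply Stokes' theorem to the part of $W$ over $[s_{i-1},s_i]$ and project away the coordinate $s$. This gives
$$T(M_{s_i})-T(M_{s_{i-1}})=R_i+\partial S_i,$$
where $R_i$ and $S_i$ are, up to sign, the projections of the corresponding parts of $W'$ and $W$. Projection does not increase mass, so
$$\sum_i\|1_{M_{s_i}}-1_{M_{s_{i-1}}}\|\le\mathcal H^n(W')+\mathcal H^{n+1}(W).$$

The sets $W$ and $W'$ depend definably on $(a,b,t)$. They lie in a fixed ball, since $\rho$ is proper and $t<1$. By (O3), the right side is at most a constant $C$ independent of $a,b,t$. Letting $t\downarrow0$ and using (C2), we obtain
$$\sum_i\|1_{Z_{s_i}}-1_{Z_{s_{i-1}}}\|\le C .$$
So the variation is at most $C$ on each of the finitely many components of $\mathbb R\setminus\Sigma$. In particular $\|Z_s\|$ is bounded, and the points of $\Sigma$ add only a finite amount. ∎

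This completes the proof of the representation theorem (a).

## 6. The converse and the Hadwiger-integral form

### Proof of (b)

Each $I_k(c,\cdot)$ is an invariant valuation, by (4) and the identity $(f\vee g)_s+(f\wedge g)_s=f_s+g_s$.

*Sufficiency.* If $c$ is Lipschitz, then (4) and (C1) give
$$|I_k(c,f)-I_k(c,g)|\le C\operatorname{Lip}(c)\,d(f,g).$$
Also $\|f-g\|_{L^1}=\int\|f_s-g_s\|_{L^1}\,ds\le d(f,g)$. If $|c_n(t)|\le C|t|$, then $h\mapsto\int c_n\circ h\,dx$ is $L^1$-continuous, by dominated convergence along subsequences.

*Necessity.* Choose $\delta>0$ such that $d(g,0)\le\delta$ implies $|v(g)|\le1$. If $N\,d(g,0)\le\delta$, apply this to a sum of $N$ disjointly supported translates of $g$. By (7), $N|v(g)|\le1$. Taking $N$ as large as possible gives
$$|v(g)|\le\tfrac2\delta\,d(g,0)\qquad\text{whenever }d(g,0)\le\delta. \tag{8}$$

For $k<n$ and $0<\varepsilon\le1$, put $A_\varepsilon=Q_k\times[0,\varepsilon)$. Its indicator is a signed sum of $2^k$ differences $1_{\sigma\times[0,\varepsilon]}-1_{\sigma\times\{\varepsilon\}}$, where $\sigma$ is a face of $[0,1]^k$. Hence $\|A_\varepsilon\|\le C\varepsilon$ by (5).

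Let $g$ equal $b$ on $Q_k\times\{0\}$, equal $a$ on the rest of $A_\varepsilon$, and vanish elsewhere. Then
$$v(g)=c_k(b)-c_k(a)+\varepsilon c_{k+1}(a),\qquad d(g,0)\le|b-a|\,\|Q_k\|+C\varepsilon|a| .$$
Letting $\varepsilon\to0$ in (8) gives $|c_k(b)-c_k(a)|\le\frac2\delta\|Q_k\|\,|b-a|$ whenever $|b-a|\,\|Q_k\|<\delta$. So $c_k$ is Lipschitz. Taking instead $k=n-1$, $b=a$ and $\varepsilon$ small gives $|c_n(a)|\le\frac{2C}\delta|a|$. ∎

### Proof of (c)

We first show that, for continuous $c$ with $c(0)=0$,
$$\int c\circ h\,\lfloor d\mu_k\rfloor=\begin{cases}I_k(c,h)&\text{if $c$ is nondecreasing,}\\ \bar I_k(c,h)&\text{if $c$ is nonincreasing.}\end{cases} \tag{9}$$

Let $c$ be nondecreasing, and put $\gamma(u)=\inf\{s:c(s)\ge u\}$ and $h_{\pm\infty}=0$. Then $(c\circ h)_u=h_{\gamma(u)}$. In particular, these layers are definable even when $c$ is not. The function $u\mapsto\mu_k(h_{\gamma(u)})$ has bounded variation and compact support. So the left side of (9) equals
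$$\lim_{m\to\infty}\frac1m\sum_i\mu_k(h_{\gamma(i/m)})=\int\mu_k(h_{\gamma(u)})\,du=\int\mu_k(h_s)\,dc(s).$$
The second case follows from $c\circ h=\check c\circ(-h)$.

Take $L$ larger than the Lipschitz constants of $c_0,\dots,c_{n-1}$. By (9), the formula in (c) holds with $a_k(t)=c_k(t)+Lt$ and $b_k(t)=Lt$. Also by (9), and because $I_n=\bar I_n$, the stated monotonicity conditions imply (1).

For the converse, fix $k<n$ and $a<b$, and let $h=x_{k+1}1_{Q_k\times[a,b)}$. Rounding down cuts $[a,b)$ into half-open intervals. Rounding up, for large $m$, gives a closed first interval, an open last interval, and half-open intervals between them. By (2),
$$\bar I_j(c,h)-I_j(c,h)=\delta_{jk}\bigl(c(a)-c(b)\bigr). \tag{10}$$

Now suppose that (1) holds. By (3), its coefficients are those of (a). Let $J$ be the set of $j$ for which $c_j$ is nonincreasing. Comparing (1) with (a) and using (9) gives
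$$\sum_{j\in J}\bigl(\bar I_j(c_j,\cdot)-I_j(c_j,\cdot)\bigr)=0 .$$
By (10), $c_k$ is constant for every $k\in J$ with $k<n$. So $c_0,\dots,c_{n-1}$ are all nondecreasing. ∎

### Proof of (d)

A valuation $v$ is upper-continuous exactly when $h\mapsto v(-h)$ is lower-continuous. The upper statements therefore follow by applying (a)–(c) to $h\mapsto-v(-h)$, whose coefficients are $t\mapsto-c_k(-t)$.

If $v$ is continuous in both senses, then $\sum_jI_j(c_j,\cdot)=\sum_j\bar I_j(c_j,\cdot)$, with the same coefficients (3) on both sides. By (10), each $c_k$ with $k<n$ is constant, hence zero. ∎
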